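\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Size Reconstruction Problem for Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of edges of a large bipartite graph on $n$ vertices is determined by any $0.999n$ of its vertex-deleted subgraphs. This answers a question of Groenland, Guggiari and Scott for bipartite graphs of every density; earlier work allows a linear number of missing cards when the average degree is bounded. The proof compares the degree polynomials of the individual sides of two bipartite graphs. It also shows that two $2$-connected bipartite graphs of even order $n$ and different sizes share at most $n/2+1$ cards, which is best possible. For arbitrary graphs, the question remains open.
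\end{abstract}

\section{Introduction}
A \textit{card} of a graph $G$ is the isomorphism class of a subgraph $G-v$, where $v\in V(G)$, and the \textit{deck} of $G$ is the multiset of its cards. The central open question about decks goes back to \cite{kelly} and \cite{ulam}:
\begin{conj}[Kelly, 1957; Ulam, 1960]
Two graphs of order $n\geq 3$ with the same deck are isomorphic.
\end{conj}
The \textit{size} $e(G)$ of $G$, i.e., its number of edges, is easily read from the whole deck, since each edge appears on $n-2$ cards. It is much harder to find once some cards are missing. The size is known to be determined by:
\begin{itemize}
\item any $n-1$ cards, for $n\geq 7$ (Myrvold \cite{myrvold});
\item any $n-2$ cards, for $n\geq 29$ (Brown and Fenner \cite{bf}; see also Woodall \cite{woodall});
\item any $n-\sqrt{n}/20$ cards, for large $n$ (Groenland, Guggiari and Scott \cite{ggs});
\item any deck missing at most $n/(4d+6)-d-5$ cards, if the average degree is at most $d$ (Groenland, Johnston, Kupavskii, Meeks, Scott and Tan \cite{gjkmst}).
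\end{itemize}
In the other direction, Bowler, Brown and Fenner \cite{bbf} observed that $2K_{p+1}\cup K_{p-1}$ and $K_{p+1}\cup 2K_p$, whose sizes differ, share $2p$ of their $3p+1$ cards. The gap between these bounds led to the following question in \cite{ggs}, which we call the \textit{size reconstruction problem}.
\begin{problem}[Groenland, Guggiari and Scott]
\label{prob}
Is there an $\varepsilon>0$ such that the size of every sufficiently large graph on $n$ vertices is determined by any $(1-\varepsilon)n$ of its cards?
\end{problem}
A linear number of missing cards can be tolerated when recognizing connectedness (\cite{bbfm}) or bipartiteness (\cite{zwaneveld}). On the other hand, Ivanov \cite{ivanov} recently constructed non-isomorphic graphs sharing an arbitrarily large fraction of their cards. His pairs have equal sizes, so they leave Problem \ref{prob} open, but they show that it cannot be solved by reconstructing the graph itself. Figure \ref{fig1} compares the published bounds with ours.

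\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}\hline
Class of graphs & Missing cards allowed & Reference \\ \hline\hline
All graphs & $\sqrt{n}/20$ & \cite{ggs} \\ \hline
Average degree at most $d$ & $n/(4d+6)-d-5$ & \cite{gjkmst} \\ \hline
Bipartite graphs of any density & $n/1000$ & Theorem \ref{thm:main} \\ \hline
\end{tabular}
\caption{\label{fig1}Numbers of missing cards with which the size of a large graph can be reconstructed.}
\end{figure}

Our main theorem answers Problem \ref{prob} affirmatively for bipartite graphs. Only one of the two graphs being compared is assumed to be bipartite. For pairs of $2$-connected bipartite graphs of even order, we find the exact threshold. The argument rests on the fact that deleting a vertex of a bipartite graph changes no other degree on its own side. When each side is encoded as a polynomial, a common connected card typically makes the difference of two such polynomials a binomial, and this binomial determines the degree of the deleted vertex. We do not settle Problem \ref{prob} in general: the binomial identity has no evident counterpart in graphs with odd cycles.

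\section{Preliminaries}
All graphs are finite and simple, and $|G|$ denotes the order of $G$. We write $d_G(v)$ for the degree of $v$ in $G$, and $[z^i]f$ for the coefficient of $z^i$ in a polynomial $f$. A \textit{cut vertex} is a vertex whose deletion increases the number of components. A connected bipartite graph with at least two vertices has a unique bipartition, whose classes are its \textit{sides}. If $A$ is a side, then $\overline{A}$ is the other one.

\begin{defn}
Let $G$ and $H$ be graphs of the same order. A \textit{pairing} of $G$ with $H$ is a set $U\subseteq V(G)$ together with an injection $v\mapsto v'$ from $U$ to $V(H)$ such that
$$ G-v\cong H-v' \qquad \text{for each } v\in U.$$
We write $U'=\{v' : v\in U\}$ and call the vertices of $U$ and $U'$ \textit{paired}. The pairing is \textit{proper} if no paired vertex is an isolated vertex or a cut vertex of its graph.
\end{defn}
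Thus $G$ and $H$ share at least $c$ cards, counted with multiplicity, if and only if they have a pairing with $|U|\geq c$.

\begin{remark}
\label{rmk:shift}
If $\delta=e(H)-e(G)$, then counting the edges of a common card gives
$$ d_H(v')=d_G(v)+\delta \qquad \text{for each } v\in U.$$
\end{remark}

\begin{defn}
Let $Q$ be a connected bipartite graph. The \textit{degree polynomial} of a side $A$ of $Q$ is
$$ D_A(z)=\sum_{x\in A} z^{d_Q(x)}.$$
The \textit{imbalance} of $Q$ is $\beta(Q)=\bigl||A|-|\overline{A}|\bigr|$.
\end{defn}

\begin{defn}
For a graph $G$, let $\langle G\rangle$ be the sum of the isomorphism classes of its components, taken in the free abelian group on the isomorphism classes of connected graphs.
\end{defn}

Next, we have a lemma showing that many cut vertices force many vertices of small degree.

\begin{lemma}
\label{lem:blocks}
If a graph $G$ of order $n$ has $c$ cut vertices, then it has $c$ distinct non-isolated vertices whose degrees sum to at most $2n$.
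\end{lemma}
\begin{proof}
Choose a root in each component, and consider only blocks with at least two vertices. Each such block $B$ has a unique vertex $t(B)$ closest to the root. The sets $V(B)\setminus\{t(B)\}$ partition the non-root vertices, so
$$\sum_B (|B|-1)\leq n.$$
A cut vertex $v$ lies in at least two blocks, so $v=t(B_v)$ for some block $B_v$. Choose $w_v\in V(B_v)\setminus\{v\}$. The blocks $B_v$ are distinct, hence so are the vertices $w_v$, and
$$ d_G(w_v)\leq (|B_v|-1)+\sum_{B \,:\, t(B)=w_v}(|B|-1).$$
When we sum over $v$, each block contributes at most once to each of the two terms.
\end{proof}

\section{Main Theorem}
We begin with connected graphs and connected cards.

\begin{lemma}
\label{lem:connected}
Let $Q$ and $P$ be connected bipartite graphs of order $q$, with $\delta=e(P)-e(Q)>0$, and let $W$ be a proper pairing of $Q$ with $P$. Then,
$$ |W|\leq \begin{cases} 3(q+1)/4 & \text{if } \beta(Q)=\beta(P)=1, \\ q/2+1 & \text{otherwise.}\end{cases}$$
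\end{lemma}
\begin{proof}
As the sizes differ, we have $q\geq 4$. For each $v\in W$, fix an isomorphism $Q-v\to P-v'$. Let $A$ be the side of $Q$ containing $v$, and $A'$ the side of $P$ containing $v'$. The card is connected, so the isomorphism sends $A\setminus\{v\}$ either to $A'\setminus\{v'\}$ or to $\overline{A'}$. We call $v$ \textit{straight} in the first case and \textit{crossed} in the second.

If $v$ is crossed, then $|A|-1=|\overline{A'}|$ and $|\overline{A}|=|A'|-1$, so
\begin{equation}
\label{eq:crossed}
\bigl(|A|-|\overline{A}|\bigr)+\bigl(|A'|-|\overline{A'}|\bigr)=2.
\end{equation}
Suppose that $v$ is straight. Deleting $v$ changes no other degree in $A$, and deleting $v'$ changes no other degree in $A'$. Hence, by Remark \ref{rmk:shift},
\begin{equation}
\label{eq:link}
D_{A'}(z)-D_A(z)=z^{d}\,(z^{\delta}-1), \qquad \text{where } d=d_Q(v).
\end{equation}

For any side $A$ of $Q$ and any side $A'$ of $P$, we call $(A,A')$ a \textit{link of level $d$} if $D_{A'}-D_A=z^d(z^\delta-1)$. A link has only one level, and setting $z=1$ shows that $|A|=|A'|$. Let $w(A,A')$ be the number of straight vertices $v\in A$ with $v'\in A'$. By Equation \ref{eq:link}, this number is zero unless $(A,A')$ is a link. If it is a link of level $d$, then all these vertices $v$ have degree $d$ and all their partners have degree $d+\delta$. Therefore,
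\begin{equation}
\label{eq:count}
\begin{split}
w(A,A')&\leq [z^d]D_A=[z^d]D_{A'}+1, \\
w(A,A')&\leq [z^{d+\delta}]D_{A'}=[z^{d+\delta}]D_A+1.
\end{split}
\end{equation}
Adding the two inequalities, we obtain
\begin{equation}
\label{eq:half}
w(A,A')\leq (|A|+1)/2.
\end{equation}

\textbf{Case 1:} $\beta(Q)\neq\beta(P)$. There are no links, so every $v\in W$ is crossed. The two summands in Equation \ref{eq:crossed} are not both $1$. Hence they are $-\beta$ and $\beta+2$, where $\beta$ is the smaller of the two imbalances. If $\beta>0$, then all paired vertices of the graph with imbalance $\beta$ lie in its smaller side, and $|W|<q/2$. If $\beta=0$, then all paired vertices of the other graph lie in its larger side, which has $q/2+1$ vertices.

\textbf{Case 2:} $\beta(Q)=\beta(P)\geq 1$. The two sides of $P$ have different cardinalities, so each side of $Q$ is in at most one link. By Equation \ref{eq:crossed}, a crossed vertex can exist only if the common imbalance is $1$, and it then lies in the larger side of $Q$. So, if the imbalance is at least $2$, then \eqref{eq:half} gives $|W|\leq (q+2)/2$. If it is $1$, we apply \eqref{eq:half} to the smaller side only, and get
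$$|W|\leq \frac{q+1}{2}+\frac{q+1}{4}.$$

\textbf{Case 3:} $\beta(Q)=\beta(P)=0$. Let $p=q/2$. By Equation \ref{eq:crossed}, every $v\in W$ is straight. Suppose first that there are at most two links. If one side belongs to all of them, then $|W|\leq p$. Otherwise there are two disjoint links, and $|W|\leq p+1$ by \eqref{eq:half}.

Now suppose that there are at least three links. Name the sides $X,Y$ of $Q$ and $X',Y'$ of $P$ so that $(X,X')$, $(X,Y')$ and $(Y,Y')$ are links, of levels $a$, $b$ and $c$, respectively. Then,
\begin{equation}
\label{eq:fourth}
D_{X'}-D_Y=(z^a-z^b+z^c)(z^\delta-1).
\end{equation}
Put $g_i=[z^i]D_X$ and $h_i=[z^i]D_{Y'}$, so that $\sum_i g_i=\sum_i h_i=p$. By the equalities in \eqref{eq:count}, each of $g_a$, $g_b$, $h_{b+\delta}$ and $h_{c+\delta}$ is at least $1$.

\begin{enumerate}
\item[a)] Assume $a=b=c$. All four pairs of sides are links of level $a$, and $D_X=D_Y$. Hence,
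$$|W|\leq \min\{2g_a,\ 2(g_{a+\delta}+1)\}\leq g_a+g_{a+\delta}+1\leq p+1.$$

\item[b)] Assume $a\neq b=c$. Both links containing $X'$ have level $a$, and both links containing $Y'$ have level $b$. Counting paired vertices in $P$, we get
$$|W|\leq (g_{a+\delta}+1)+(g_{b+\delta}+1)\leq p-g_{\min\{a,b\}}+2\leq p+1.$$

\item[c)] Assume $a=b\neq c$. Both links containing $X$ have level $b$, and both links containing $Y$ have level $c$. Counting paired vertices in $Q$, we get
$$|W|\leq (h_b+1)+(h_c+1)\leq p-h_{\max\{b,c\}+\delta}+2\leq p+1.$$

\item[d)] Assume $b\notin\{a,c\}$. By Equation \ref{eq:fourth}, $(Y,X')$ is not a link. From \eqref{eq:count}, we have
$$ |W|\leq \min\{g_a,\ g_{a+\delta}+1\}+\min\{g_b,\ g_{b+\delta}+1\}+\min\{h_c+1,\ h_{c+\delta}\}.$$
Since $D_{Y'}=D_X-z^b+z^{b+\delta}$, we have $h_i\leq g_i$ for all $i\neq b+\delta$.

If $a=c$, choose $j\in\{b,b+\delta\}$ outside $\{a,a+\delta\}$. Then,
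$$|W|\leq g_a+(g_j+1)+g_{a+\delta}\leq p+1.$$
If $a\neq c$ and $c<b$, then
$$|W|\leq g_a+g_b+(g_c+1)\leq p+1.$$
If $a\neq c$ and $c>b$, then
$$|W|\leq (g_{a+\delta}+1)+(g_{b+\delta}+1)+g_{c+\delta}\leq p-g_{\min\{a,b\}}+2\leq p+1.$$
\end{enumerate}
This completes Case 3.
\end{proof}

The next lemma passes from disconnected graphs to connected ones. It does not require bipartiteness.

\begin{lemma}
\label{lem:components}
Let $G$ and $H$ be graphs of order $n$ with $e(G)<e(H)$, and let $W$ be a proper pairing of $G$ with $H$ such that $|W|>(3n+2)/4$. Then there are components $Q$ of $G$ and $P$ of $H$, with $|Q|=|P|$ and $e(Q)<e(P)$, such that $W$ is a proper pairing of $Q$ with $P$.
\end{lemma}
\begin{proof}
Let $\Delta=\langle H\rangle-\langle G\rangle$, which is non-zero. For $v\in W$, let $C$ be the component of $G$ containing $v$, and $C'$ the component of $H$ containing $v'$. As the pairing is proper, $C-v$ and $C'-v'$ are non-empty and connected. From $\langle G-v\rangle=\langle H-v'\rangle$, we obtain
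\begin{equation}
\label{eq:delta}
\Delta=\langle C'\rangle+\langle C-v\rangle-\langle C\rangle-\langle C'-v'\rangle .
\end{equation}
Terms on the right can cancel only if $C\cong C'$ or $C-v\cong C'-v'$, and these do not both hold. The number of terms that survive depends only on $\Delta$, and not on $v$.

\textbf{Case 1:} Four terms survive. Then we may write
$$G\cong R\cup Q_1\cup Q_2 \qquad\text{and}\qquad H\cong R\cup P_1\cup P_2,$$
where the unions are disjoint, the graphs $Q_i$ and $P_j$ are connected, and no $Q_i$ is isomorphic to any $P_j$. Let $r=n-|R|$. For each $v\in W$, up to isomorphism,
\begin{equation}
\label{eq:multisets}
\{C,\ C'-v'\}=\{Q_1,Q_2\} \qquad\text{and}\qquad \{C',\ C-v\}=\{P_1,P_2\}
\end{equation}
as multisets. Call $Q_i$ \textit{used} if $Q_i\cong C$ for some $v\in W$, and call $P_j$ \textit{used} if $P_j\cong C'$ for some $v\in W$. No vertex of $R$ belongs to both $W$ and $W'$, since its component would be isomorphic both to some $Q_i$ and to some $P_j$. Therefore,
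$$2|W|\leq |R|+u,$$
where $u$ is the total order of the used graphs among $Q_1,Q_2,P_1,P_2$.

If only one $Q_i$ and only one $P_j$ are used, then $u=|C|+|C'|=r+1$. If both $Q_1$ and $Q_2$ are used, then \eqref{eq:multisets} gives
$$\{|P_1|,|P_2|\}=\{|Q_1|-1,\ |Q_2|+1\}=\{|Q_2|-1,\ |Q_1|+1\}.$$
Hence $|Q_1|=|Q_2|=r/2$, the only used $P_j$ is the one of order $r/2+1$, and $u=3r/2+1$. By symmetry, $u=3r/2+1$ also when both $P_1$ and $P_2$ are used. In every case,
$$2|W|\leq n+r/2+1\leq 3n/2+1,$$
contrary to the hypothesis.

\textbf{Case 2:} Two terms survive. Then $G\cong R\cup Q$ and $H\cong R\cup P$, where $Q$ and $P$ are connected graphs of the same order $q$, and $e(Q)<e(P)$. By Equation \ref{eq:delta}, each $v\in W$ satisfies one of the following:
\begin{enumerate}
\item[i)] $C\cong Q$, $C'\cong P$ and $C-v\cong C'-v'$;
\item[ii)] $C-v\cong P$ and $C'-v'\cong Q$.
\end{enumerate}
Let $x$ be a vertex of $R$, with component $K$. If $x\in W$, then $K\cong Q$ or $K-x\cong P$. If $x\in W'$, then $K\cong P$ or $K-x\cong Q$. These conclusions are incompatible, because $|P|=|Q|$ and $P\not\cong Q$. Hence,
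$$2|W|\leq |R|+2q=n+q,$$
and the hypothesis gives $q>n/2$. So $R$ has fewer than $q$ vertices. It follows that ii) never occurs, that $W\subseteq V(Q)$, and that $W'\subseteq V(P)$. By i), $W$ is a proper pairing of $Q$ with $P$.
\end{proof}

It remains to find a large proper pairing. In Lemmas \ref{lem:classes}, \ref{lem:proper} and \ref{lem:bipartite}, we assume the following:
\begin{equation}
\label{eq:standing}
\begin{gathered}
\text{$G$ and $H$ have order $n\geq 10^6$, \quad $\delta=e(H)-e(G)>0$,}\\
\text{$U$ is a pairing of $G$ with $H$, \quad and \quad $k=n-|U|\leq n/1000$.}
\end{gathered}
\end{equation}
The first of them is a variant of the degree counts in \cite[Section 2]{gjkmst}, combined with an approximation of the size as in \cite{ggs}.

\begin{lemma}
\label{lem:classes}
Assume \eqref{eq:standing}, and suppose that some paired vertex of $G$ or $H$ has degree less than $40$. Then, for each $t$, neither $G$ nor $H$ has more than $n/450$ vertices of degree $t$.
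\end{lemma}
\begin{proof}
By Remark \ref{rmk:shift}, there is a vertex $v\in U$ with $d_G(v)\leq 39$. Summing the same remark over $U$, we get
$$(n-k)\delta=\sum_{x\in U'}d_H(x)-\sum_{x\in U}d_G(x)\leq 2e(H)-\bigl(2e(G)-kn\bigr)=2\delta+kn.$$
Hence $\delta\leq kn/(n-k-2)\leq n/998$, and so $d_H(v')+1\leq n/998+40$.

Let $N_t(F)$ be the number of vertices of degree at least $t$ in a graph $F$. Since $\delta\geq 1$, Remark \ref{rmk:shift} gives
\begin{equation}
\label{eq:lower}
N_{t+1}(H)\geq N_t(G)-k \qquad\text{for each } t.
\end{equation}
Identify $G-v$ with $H-v'$. A vertex of this card has larger degree in $H$ than in $G$ only if it is adjacent to $v'$. Therefore,
\begin{equation}
\label{eq:upper}
N_t(H)\leq N_t(G)+d_H(v')+1 \qquad\text{for each } t.
\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, both $N_t(G)-N_{t+1}(G)$ and $N_t(H)-N_{t+1}(H)$ are at most
\[
k+d_H(v')+1\leq \frac{n}{1000}+\frac{n}{998}+40\leq \frac{n}{450}. \qedhere
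\]
\end{proof}

\begin{lemma}
\label{lem:proper}
Assume \eqref{eq:standing}. Then each of $G$ and $H$ has at most $n/10$ cut vertices, and $U$ contains a proper pairing $W$ with $|W|\geq 0.79n$.
\end{lemma}
\begin{proof}
Suppose that one of the two graphs has $c>n/10$ cut vertices, and take the $c$ vertices provided by Lemma \ref{lem:blocks}. At most $n/20$ of them have degree $40$ or more. Hence more than $n/20>k$ of them have degree less than $40$, and one of these is paired. By Lemma \ref{lem:classes}, each degree occurs at most $s=n/450$ times. The $c$ degrees are positive, so the $i$-th smallest of them is at least $i/s$. Their sum is therefore at least
$$\frac{c^2}{2s}>\frac{n^2}{100}\cdot\frac{225}{n}>2n,$$
which contradicts Lemma \ref{lem:blocks}.

No vertex of $U'$ is isolated, since $\delta>0$. If some vertex of $U$ is isolated, then $G$ has at most $n/450$ isolated vertices, by Lemma \ref{lem:classes}. Discarding every pair that contains a cut vertex or an isolated vertex, we are left with a proper pairing $W$ such that
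\[
|W|\geq n-\frac{n}{1000}-\frac{2n}{10}-\frac{n}{450}\geq 0.79n. \qedhere
\]
\end{proof}

Zwaneveld \cite{zwaneveld} showed that bipartiteness is recognizable from an incomplete deck. The special case that we need has a short proof.

\begin{lemma}
\label{lem:bipartite}
Assume \eqref{eq:standing}. If one of $G$ and $H$ is bipartite, then so is the other.
\end{lemma}
\begin{proof}
Suppose that $F\in\{G,H\}$ is not bipartite, while the other graph is. Let $Z$ be a shortest odd cycle of $F$; it has no chords. Every common card is bipartite, so each paired vertex of $F$ lies on $Z$. In particular, $|Z|\geq n-k>3$, and $F$ has no triangle.

We claim that a vertex $x$ outside $Z$ has at most two neighbors on $Z$. Otherwise, its neighbors divide $Z$ into at least three arcs, each of length at least $2$. One of these arcs has odd length, and this length is at most $|Z|-4$. Together with $x$, it forms an odd cycle shorter than $Z$, which is impossible.

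It follows that at most $2k$ edges leave $Z$, so $F$ has at least $n-3k$ vertices of degree $2$. As $n-3k>k$, one of them is paired. This contradicts Lemma \ref{lem:classes}.
\end{proof}

The main theorem follows by combining these lemmas.

\begin{theorem}
\label{thm:main}
Let $G$ and $H$ be graphs of order $n\geq 10^6$ that share at least $0.999n$ cards. If one of them is bipartite, then $e(G)=e(H)$.
\end{theorem}
\begin{proof}
Suppose, for a contradiction, that the sizes differ. After exchanging $G$ and $H$ if necessary, \eqref{eq:standing} holds. By Lemma \ref{lem:bipartite}, both graphs are bipartite. By Lemma \ref{lem:proper}, there is a proper pairing $W$ with
$$|W|\geq 0.79n>3(n+1)/4.$$
By Lemma \ref{lem:components}, $W$ is a proper pairing of two connected bipartite graphs of the same order $q\leq n$ and of different sizes. Lemma \ref{lem:connected} then gives
$$|W|\leq \max\{q/2+1,\ 3(q+1)/4\}\leq 3(n+1)/4,$$
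which is a contradiction.
\end{proof}

\begin{corollary}
Let $G$ be a graph of order $n\geq 10^6$. The size of $G$ is determined by any $0.999n$ of its cards, provided that $G$ or its complement satisfies one of the following:
\begin{enumerate}
\item[i.] it is bipartite;
\item[ii.] it has no component with more than $3n/4$ vertices;
\item[iii.] it has more than $n/10$ cut vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
Complementing two graphs preserves their pairings and negates the difference of their sizes, so we may assume that the condition holds for $G$ itself. Part i is Theorem \ref{thm:main}. If two graphs of order $n$ and different sizes share at least $0.999n$ cards, then by Lemmas \ref{lem:proper} and \ref{lem:components}, each has at most $n/10$ cut vertices and a component with at least $0.79n$ vertices. This gives parts ii and iii.
\end{proof}

\begin{corollary}
Let $n\geq 6$ be even. The largest number of cards shared by two $2$-connected bipartite graphs of order $n$ and different sizes is exactly $n/2+1$.
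\end{corollary}
\begin{proof}
Every pairing of two such graphs is proper, and their imbalances are even. So the upper bound follows from Lemma \ref{lem:connected}. For $n=2m$, the graphs $K_{m,m}$ and $K_{m-1,m+1}$ have sizes $m^2$ and $m^2-1$, and each has at least $m+1$ cards isomorphic to $K_{m-1,m}$.
\end{proof}

\end{document}
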